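# Global Dynamics and Cosmic No-Hair in the Integrable Cubic Galileon Cosmological Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cubic Galileon with potential $V_0e^{-\lambda\phi}$ and coupling $g_0e^{\lambda\phi}$ has so far been studied through its critical points. We classify the asymptotic behaviour of all its spatially flat solutions, in vacuum and with a barotropic fluid, for every $\lambda\ne0$ and $\alpha=g_0V_0\neq0$. The general vacuum solution is written in Weierstrass functions, and the parameters that admit an eternal universe are found exactly. We then prove a cosmic no-hair theorem for Bianchi types I–VIII. For $\alpha\lambda<0$, expanding solutions that roll down the potential all tend to the flat power-law solution if and only if $\lambda^4+8\alpha\lambda\le4$. The cubic term can therefore isotropize the universe on an arbitrarily steep potential. For $\alpha\lambda>0$ the no-hair property fails for every slope.

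## I. Introduction

Galileon fields have derivative self-interactions but obey second-order equations [1]. The simplest interaction is the cubic one, which has been applied to dark energy [2] and to inflation [3]. Its cosmological critical points were studied in [4, 5].

Dimakis et al. [6] found that an exponential potential and an inverse exponential coupling give the field equations a Noether integral. Giacomini, Jamal, Leon, Paliathanasis and Saavedra [7] then listed the critical points of this model and examined their local stability. In their variables, every universe with $H,\dot\phi,V\to0$ tends to a single degenerate point, $P_1$, which was treated by formal expansions and numerically. Neither paper obtained the general solution.

The model belongs to the class of scaling Horndeski theories, whose fixed points and linear stability are now known [8–10]. Bounces, pressure singularities and big rips have been found in related theories [11, 12], and local attraction near Genesis and contracting solutions was recently quantified in [13]. These works do not determine what an arbitrary solution of the present model does.

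Much more is known when the cubic term is absent. The critical points of [14] have been shown to control all flat solutions, by means of monotone and Dulac functions [15]. The vacuum equations can be solved [16]. Kitada and Maeda [18] extended Wald's no-hair theorem [17] to slopes with $\lambda^2<2$. The cubic term obstructs these arguments, because the phase space becomes unbounded, the equations degenerate on a curve, and the null energy condition can fail.

In this work we obtain the Galileon counterparts of all three results. To our knowledge they are new. Section II reduces the field equations to the plane. Section III contains the classification (Theorem 1). Section IV gives the general vacuum solution and the eternal solutions (Theorems 2 and 3). Section V proves the no-hair theorem (Theorem 4), and Section VI collects our conclusions. The longer proofs are in Appendices A–E.

## II. Cubic Galileon cosmology

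We consider the action
$$S=\int d^4x\sqrt{-g}\left[\tfrac12R-\tfrac12(\partial\phi)^2-V(\phi)-\tfrac12g(\phi)(\partial\phi)^2\,\Box\phi\right]+S_m .\tag{1}$$
In a flat FLRW spacetime with a fluid of density $\rho\ge0$ and pressure $(\gamma-1)\rho$, the field equations are [6, 7]
$$3H^2=\tfrac12\dot\phi^2\left(1-6gH\dot\phi+g_{,\phi}\dot\phi^2\right)+V+\rho,\tag{2}$$
$$2\dot H+\dot\phi^2\left(1+g_{,\phi}\dot\phi^2-3gH\dot\phi+g\ddot\phi\right)+\gamma\rho=0,\tag{3}$$
$$\ddot\phi\left(1+2g_{,\phi}\dot\phi^2-6gH\dot\phi\right)+\dot\phi^2\left(\tfrac12g_{,\phi\phi}\dot\phi^2-3g\dot H-9gH^2\right)+3H\dot\phi+V_{,\phi}=0 .\tag{4}$$
The integrable model is
$$V=V_0e^{-\lambda\phi},\qquad g=g_0e^{\lambda\phi},\qquad V_0>0,\qquad\alpha=g_0V_0,\qquad\alpha\lambda\neq0 .\tag{5}$$
The map $\phi\to-\phi$ reverses the signs of both $\lambda$ and $\alpha$. We therefore take $\lambda>0$ and allow either sign of $\alpha$.

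### A. The conservation law and the reduced equations

As in [18, 19], we normalize with the potential. A prime denotes $d/d\tau$, where $d\tau=\sqrt V\,dt$, and
$$u=\frac{\dot\phi}{\sqrt V},\quad h=\frac H{\sqrt V},\quad k=h-\frac{\lambda u}6,\quad r=\frac\rho V,\quad v=\alpha u^2,\quad m=\frac ku .\tag{6}$$
We also put $c=1-\lambda^2/6$ and $\beta=\lambda(2-\gamma)/2$. Equation (2) defines $r$ as a function on the $(u,k)$ plane:
$$r=3k^2+ku(\lambda+3v)-\tfrac c2u^2-1\ \ge0 .\tag{7}$$
Introduce
$$\begin{aligned}W&=h+\tfrac16uv,& J&=cu-k(\lambda+3v),\\ \Theta&=6k+u(\lambda+3v),& D&=c+\tfrac16(\lambda+3v)^2-6\alpha uk .\end{aligned}\tag{8}$$
Equation (3) becomes $2W'+uJ+\gamma r=0$, and (4) becomes $J'+\lambda W'+3hJ+\lambda r=0$. Hence
$$W'=-\tfrac12(uJ+\gamma r),\qquad J'=-3kJ-\beta r,\qquad r'=(\beta u-3\gamma k)\,r .\tag{9}$$
The following identities are checked by expansion:
$$r+uJ=3k^2+\tfrac c2u^2-1,\qquad k(\Theta-3k)=r+1+\tfrac c2u^2,\tag{10}$$
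$$\Theta^2=12r+\Delta,\qquad\Delta=12+3u^2(2+2\lambda v+3v^2),\tag{11}$$
$$dr=6k\,dW-u\,dJ,\qquad D\,du=dJ+(\lambda+3v)\,dW .\tag{12}$$
By (12), the last equation in (9) follows from the other two, and
$$Du'=G:=-\tfrac12\Theta J-\left(\lambda+\tfrac32\gamma v\right)r .\tag{13}$$

The Jacobian $\partial(J,W)/\partial(u,k)$ equals $D$, so (9) is a regular planar system where $D\ne0$. By a *solution* we mean a maximal solution in that set, with future end $t_+\le\infty$. The no-ghost coefficient of [20] is $Q_S=18u^2D/\Theta^2$. The branch $\Theta>0$, that is $2H+g\dot\phi^3>0$, reduces to $H>0$ when $g=0$.

The Noether charge of [6] and its rate of change are
$$I_1=\frac2\lambda a^3\sqrt V\,J,\qquad I_1'=-\frac{2\beta}\lambda a^3\sqrt V\,r\le0 .\tag{14}$$
On the axis $u=0$ we have $u'=\lambda$. Thus **each of $u$ and $J$ changes sign at most once along a solution**. The system is invariant under $(u,k,\tau)\to-(u,k,\tau)$, so every statement about the future gives one about the past.

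## III. Evolution of the dynamical system

### A. The finite region

An equilibrium is a point with $W'=J'=0$. It has $u\neq0$ and describes $a\propto|t|^p$, with
$$p=\frac{2h}{\lambda u}=\frac13+\frac{2m}\lambda .$$
Table I lists the equilibria, which are finite in number. They are the known power-law and scaling solutions [6, 10]. We write
$$f(m)=\left(\frac cm-\lambda\right)\left(3m^2+\frac c2\right).\tag{15}$$

**Table I.** Equilibria of (9).

| Label | Conditions | $p$ |
|---|---|---|
| $P$ | $r=J=0$, $\ f(m)=3\alpha$, $\ u^{-2}=3m^2+\frac c2>0$ | $\frac13+\frac{2m}\lambda$ |
| $S$ | $m=\frac\beta{3\gamma}$, $\ u^2+\frac{\gamma-1}\gamma\alpha\lambda u^4=\frac{2\gamma}{2-\gamma}$, $\ r=-\frac{uJ}\gamma>0$ | $\frac2{3\gamma}$ |

At a point $P$, (10) gives $k\Theta=2$. For dust, $S$ has $u^2=2$ and $r=\frac23(\lambda^2+3\alpha\lambda-3)$.

For $m>0$, consider $f_{,m}=3c-c^2/(2m^2)-6\lambda m$.

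- If $c\le0$, it is negative.
- If $c>0$, it is negative wherever $f<0$, since there $m>c/\lambda$.
- If $c>0$ and $\lambda^2\ge3/14$, it is nonpositive, because $c^2/(2m^2)+6\lambda m\ge3(9\lambda^2c^2/2)^{1/3}\ge3c$.

So if $\alpha<0$ or $\lambda^2\ge3/14$, the function $f-3\alpha$ has at most one positive zero, and it passes there from positive to negative values. For $\alpha<0$ the zero exists and has $3m^2+c/2>0$. We call the corresponding equilibrium with $u,k>0$ the point $P_*$, and its exponent $p_*$. At $p=2/3$ and $p=1$ we have, respectively,
$$f(\lambda/6)=\frac{3-\lambda^2}\lambda,\qquad f(\lambda/3)=\frac{3(4-\lambda^4)}{8\lambda}.\tag{16}$$

The global analysis rests on the following observation. Use $(W,J)$ as local coordinates where $rJD\ne0$. By (9) and (12),
$$\frac{W'}{rJ}=\frac12\partial_J\ln r-\frac\gamma{2J},\qquad\frac{J'}{rJ}=-\frac12\partial_W\ln r-\frac\beta J .$$
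Therefore
$$\partial_W\left(\frac{W'}{rJ}\right)+\partial_J\left(\frac{J'}{rJ}\right)=\frac\beta{J^2}>0 .\tag{17}$$
The product of the matter density and the Noether current thus yields a Dulac function. In Appendix A we use it to exclude all recurrence, including cycles that touch $D=0$ or pass through infinity.

**Lemma 1.** *Let $0<\gamma<2$. Towards its future end, every solution either converges in the $(u,k)$ plane or has $|W|\to\infty$.*

### B. The region at infinity

For large $u>0$ and bounded $m$, set $\epsilon=1/v$ and $n=r/(3vu^2)$. Then $n=m+O(\epsilon)$, so $(\epsilon,n)$ are smooth coordinates up to $\epsilon=0$. Since $G/u^2=\frac92(1-\gamma)mv^2+O(v)$ and $D=\frac32v^2+O(v)$, we obtain
$$\frac{d\ln u}{d\phi}=3(1-\gamma)n+O(\epsilon),\qquad\frac{dn}{d\phi}=n\left[\beta-(12-9\gamma)n+O(\epsilon)\right].\tag{18}$$
The remainders are smooth in $(\epsilon,n)$. Appendix B combines (18) with estimates for the other directions at infinity. The outcome is our first main result.

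**Theorem 1.** *Let $1\le\gamma<2$ and $\rho\ge0$. Every solution has one of the following futures.*

1. ***Power law.*** *It converges to a point of Table I as $\tau\to\infty$. If $u>0$ there, then $t_+=\infty$ and $tH\to p$. If $u<0$, then $t_+<\infty$ and $(t-t_+)H\to p$.*
2. ***Degeneracy.*** *$t_+<\infty$, the quantities $\ln a,H,\phi,\dot\phi$ have finite limits, and $D\to0$. Unless the end point is one of finitely many points of the plane, $|\dot H|\to\infty$.*
3. ***Crunch.*** *$t_+<\infty$, $|W|\to\infty$ and $a\to0$.*
4. ***Runaway.*** *$\phi\to\infty$, $u\to\infty$ and $H/\dot\phi$ converges.*

*In vacuum, runaways exist exactly when $\alpha>0,\ \lambda^2\ge6$ or $\alpha<0,\ \lambda^2<6$. They have $t_+=\infty$ and $tH\to1/3$. With matter they require $\alpha<0$ and $\gamma>4/3$, and then $H/\dot\phi\to\lambda(3-2\gamma)/(12-9\gamma)$.*

*Proof.* Suppose first that the orbit converges.

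If $\tau\to\infty$, the limits of $W'$ and $J'$ must vanish, so the limit is an equilibrium. Case 1 then follows from $dV^{-1/2}/dt=\lambda u/2$.

If $\tau$ stays finite, maximality forces $D\to0$, and the limit has $u\ne0$. The function $G$ has finitely many zeros on $D=0$ (Appendix A). Away from them, $u'=G/D$ diverges, and so does $h'=W'-vu'/2$. This is case 2.

By Lemma 1 all other orbits have $|W|\to\infty$. Appendix B shows that they fall under case 3 or case 4. ∎

### C. Discussion

In vacuum, and for every fluid from dust to radiation, Theorem 1 shows that **each solution with $t_+=\infty$ has an asymptotic power-law index**. These solutions have $H,\dot\phi,V\to0$. Conversely, $V\to0$ and $\dot\phi\to0$ force $t_+=\infty$. They are therefore exactly the solutions that tend to the point $P_1$ of [7].

To obtain a global attractor we need a region without singularities. Let
$$\mathcal R=\{u\ge0,\ \Theta\ge0,\ r\ge0\}.$$

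**Lemma 2.** *Let $\alpha<0$, and let $\lambda^2\le6$ or $9|\alpha|\ge\lambda^3$. Then $k$, $\Theta$ and $D$ are positive on $\mathcal R$, and $k>1/3$ there if $\lambda^2>6$. A solution starting in $\mathcal R$ remains in a compact subset of $\mathcal R$, and $\tau,t\to\infty$. This also holds if $\gamma$ varies with time in $[2/3,2]$.*

The proof is in Appendix C. For dust, the matter source considered in [7], we obtain the following.

**Corollary.** *Let $\gamma=1$ and $\rho>0$, and let $\alpha<0$ or $\lambda^2\ge3/14$. All solutions with $t_+=\infty$ converge to the same point. It is $S$ if $\lambda^2+3\alpha\lambda>3$, and otherwise it is the unique $P$ with $u>0$ and $p\ge2/3$. Under the hypotheses of Lemma 2, this point attracts all of $\mathcal R\cap\{r>0\}$.*

*Proof.* By Theorem 1 the limit is an equilibrium with $u>0$. If it is a point $P$, then $r\to0$ requires $m\ge\lambda/6$, by (9). By (16), such a point exists exactly when $\lambda^2+3\alpha\lambda\le3$, and it is unique. The point $S$ exists exactly in the opposite case. ∎

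Two conclusions of [7] should be revised in this light.

- The dust scaling solution appears there as the saddle $P_{13}$, located at $H=\infty$. Its unstable direction is only the decrease of $H$. Once the overall scale is removed, it is the late-time attractor described in the Corollary.
- The attractor identified there as de Sitter, for $\alpha=3/[4\lambda(3-\lambda^2)]$, has $\dot\phi=2\lambda H$. It is the power law with $p=1/\lambda^2$.

At a point $P$, the scalar sound speed of [20] reduces to $c_S^2=(\lambda-v)/(3ukD)$. Under the hypotheses of Lemma 2, $P_*$ is therefore free of ghost and gradient instabilities.

## IV. The general solution in vacuum

Let $r=0$ and $I_1\ne0$. The solutions with $I_1=0$ are the points $P$. From (9),
$$d\phi=-\frac{dJ}{3mJ}=-\frac{2\,dW}J .\tag{19}$$
With $X=u^{-2}$ and $Y=\Theta/u^3$, the constraint (11) becomes the cubic curve
$$Y^2=12X^3+6X^2+6\alpha\lambda X+9\alpha^2 .$$
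It is parametrized by $X=\wp(z)-\frac16$ and $Y=\sqrt3\,d\wp/dz$, with invariants
$$g_2=\tfrac13-2\alpha\lambda,\qquad g_3=-\tfrac1{27}+\tfrac13\alpha\lambda-3\alpha^2 .$$
On this curve
$$m=\frac{Y-3\alpha-\lambda X}{6X},\qquad j:=\frac Ju=c-m\left(\lambda+\frac{3\alpha}X\right).$$
Let $z_0$ be the point $(X,Y)=(0,3\alpha)$. Let $z_1,z_2,z_3$ be the zeros of $j$, counted with multiplicity. The numbers $m_i=m(z_i)$ solve $f(m)=3\alpha$.

**Theorem 2.** *Let $\lambda^2\ne6$ and $g_2^3\ne27g_3^2$. Every vacuum solution with $I_1\neq0$ is given by*
$$\phi=\phi_0+\kappa z-\frac{\zeta(z-z_0)}{\sqrt3\,c}-\sum_{i=1}^3\frac1{3m_i}\ln\frac{\sigma(z-z_i)}{\sigma(z-z_0)},\tag{20}$$
$$a^6=\frac{\lambda^2I_1^2X}{4Vj^2},\qquad dt^2=\frac XV\,d\phi^2,\qquad\kappa=-\frac1{6\sqrt3\,c}+\sum_{i=1}^3\frac{\zeta(z_0)-\zeta(z_i)}{3m_i}.$$
*Here $\zeta$ and $\sigma$ are the Weierstrass functions, and $z$ runs along an arc on which $X>0$ and $Y$ is real. The value $z=0$ corresponds to $\dot\phi=0$.*

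For the excluded parameter values, the quadrature (19) still applies.

We next ask when a solution has neither a beginning nor an end. Put
$$v_-=-\frac{2\lambda+\sqrt{4\lambda^2+30}}{15},\qquad\alpha_-=\frac{(4-15v_-^2)(2-3v_-^2)}{24v_-}.\tag{21}$$

**Theorem 3.** *A vacuum solution defined for all $t\in\mathbb R$ exists if and only if $\lambda^2<15/16$ and $\alpha_-<\alpha<0$. In that case the eternal solutions are exactly those on which $\dot\phi$ changes sign. Up to time reversal, they contract with $tH\to1/3$ as $t\to-\infty$, bounce, and converge to $P_*$. They have $D>0$ throughout and are causally geodesically complete.*

Both theorems are proved in Appendix D. Bounces from a cubic term are known [11]. What is new here is the exact parameter range for complete ones in this model. They are not perturbatively viable: in the remote past $\Theta\sim3uv$ and $D\sim\frac32v^2$, which gives $c_S^2\to-1/3$. This agrees with the no-go theorem of [21].

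## V. The model with shear, curvature and matter

Consider a Bianchi spacetime of type I–VIII with homogeneous $\phi$. Let $H=\dot a/a$ be the mean expansion rate, $\Sigma^2=\frac12\sigma_{ij}\sigma^{ij}$ the shear scalar and ${}^{(3)}\!R$ the spatial curvature. In these types ${}^{(3)}\!R\le0$ [17].

Let the minimally coupled matter have density $\rho_m$ and mean pressure $p_m$, measured by the normal observers, with
$$\rho_m\ge0,\qquad-\rho_m/3\le p_m\le\rho_m .$$
These inequalities follow from the strong and dominant energy conditions. We assume that the matter equations can be continued while the geometry stays bounded. This is automatic in vacuum and for comoving fluids with a linear equation of state.

The Galileon current is parallel to the normal, and $\Box\phi=-\ddot\phi-3H\dot\phi$. The scalar equation and stress tensor therefore keep their FLRW form. The Hamiltonian constraint and the Raychaudhuri equation become (2) and (3), with
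$$\rho=\rho_m+\Sigma^2-\tfrac12{}^{(3)}\!R,\qquad\gamma\rho=\rho_m+p_m+2\Sigma^2-\tfrac13{}^{(3)}\!R .\tag{22}$$
Hence (7)–(14) hold with a time-dependent $\gamma\in[2/3,2]$. Where $\rho=0$ we set $\gamma=2$.

**Theorem 4.** *Let $\alpha<0$ and*
$$\lambda^4+8\alpha\lambda\le4 .\tag{23}$$
*Suppose that $\dot\phi\ge0$ and $2H+g\dot\phi^3>0$ at some time. Then the solution exists for all later times, with $H>0$ and $D>0$, and*
$$\frac{\Sigma^2}{H^2}\to0,\qquad\frac{{}^{(3)}\!R}{H^2}\to0,\qquad\frac{\rho_m}{H^2}\to0,\qquad(u,k)\to P_*,\qquad tH\to p_*\ge1 .$$

The proof is in Appendix E, and it needs no smallness assumption. As $\alpha\to0$, condition (23) tends to the Kitada–Maeda threshold $\lambda^2=2$. For any slope it holds once $-\alpha\ge(\lambda^4-4)/(8\lambda)$.

None of the three restrictions can be dropped. The first two counterexamples are open FLRW universes without matter, which belong to type V and have $\gamma=2/3$.

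**The inequality (23).** Let $\alpha<0$ and $\lambda^4+8\alpha\lambda>4$. Put $w=-v$ and $w_1=(\lambda^2-2)/(2\lambda)>0$. The equation for $S$ in Table I reads $w+\lambda w^2/2=|\alpha|$. Since
$$|\alpha|<\frac{\lambda^4-4}{8\lambda}=w_1+\frac\lambda2w_1^2,$$
its positive root satisfies $w<w_1$. Taking $u>0$, we find $r=\frac32\lambda u^2(w_1-w)>0$, $\Theta=3u(\lambda-w)>0$ and $D>0$. This is an exact solution with constant, nonzero ${}^{(3)}\!R/H^2$.

**The sign of $\alpha$.** Let $\alpha>0$. With $\gamma=2/3$, the system (18) has a fixed point at $(\epsilon,n)=(0,\lambda/9)$. Its eigenvalues are $-2\lambda/9$ and $-2\lambda/3$, so it attracts all nearby data with $\epsilon>0$. These data have $u,\Theta,D,r>0$. Along them
$$\frac d{dt}\frac1{\dot\phi}=\frac\lambda2-\frac{d\ln u}{d\phi}\to\frac{7\lambda}{18},\qquad\frac H{\dot\phi}\to\frac{5\lambda}{18}.$$
Thus $t_+=\infty$, $tH\to5/7$ and $|{}^{(3)}\!R|/H^2\to\infty$. However flat the potential is, an open set of open universes decelerates for all late times.

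**The sign of $\dot\phi$.** Let $\alpha\lambda<-1$. Since $f(-\lambda/6)=-3/\lambda$ and $f\to-\infty$ as $m\to-\infty$, there is a point $P$ with $p<0$. Its branch with $u<0$ has $H>0$ and $\Theta>0$, and it ends in a big rip.

## VI. Conclusions

We have replaced the local analysis of the integrable cubic Galileon by a global one. Every flat solution, in vacuum or with $1\le\gamma<2$, ends in one of four ways, and periodic or recurrent behaviour is impossible. For dust with $\alpha<0$ or $\lambda^2\ge3/14$, the sign of $\lambda^2+3\alpha\lambda-3$ selects a unique late-time state. In vacuum the general solution is explicit, and eternal solutions occupy the parameter range of Theorem 3.

The sign of $\alpha\lambda$ decides whether the cubic term helps or hinders inflation. When it is negative, the no-hair theorem extends to steep potentials with the sharp threshold (23). When it is positive, curvature can dominate for every slope.

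We have not treated Bianchi type IX or nonlinear inhomogeneous perturbations. With matter and outside $\mathcal R$, we have listed the possible futures but have not located the boundaries of their basins.

## Appendix A: Absence of recurrence

Here $C$ denotes a positive constant that may change from line to line. By (11), $|\Theta|\ge\frac52|uv|-C$ on $r\ge0$. Also $6W=\Theta-2uv$. For large $|W|$ it follows that
$$|u|^3+|k|+|\Theta|\le C|W|,\qquad r\le CW^2,\qquad\Theta W>0 .\tag{A1}$$
In particular, the sets $\{r\ge0,\ |W|\le L\}$ are compact.

Let $\Omega$ be the set of future accumulation points of the orbit. It suffices to prove that $\Omega$ is finite. If it is empty, then $|W|\to\infty$. Otherwise the orbit converges, since an orbit that repeatedly leaves a small disc about an isolated point of $\Omega$ would accumulate on its boundary.

**Vacuum.** Here $W'=-uJ/2$ eventually has one sign, so $W$ has a limit. On a level set of $W$, $r$ is a polynomial in $u$ with leading term $-\frac5{12}\alpha^2u^6$. Hence $\Omega$ is finite.

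**The desingularized field.** Now let $r>0$. The solution is a reparametrized orbit of the polynomial field $\mathbf F=\pm D\,(u',k')$. If this orbit reaches $D=0$ at a finite parameter value, the solution converges. Otherwise $\Omega$ is invariant under the local flow of $\mathbf F$.

The set $Z$ of zeros of $\mathbf F$ in $r\ge0$ is finite. Those with $D\ne0$ are in Table I. On $D=0$ we have
$$k=\frac{1+\lambda v+\frac32v^2}{6\alpha u},\tag{A2}$$
and the zeros of $\mathbf F$ are those of $G$. There $12\alpha vG$ is a polynomial in $v$. Its coefficients of $v^5$ and $v^4$ are $\frac{27}8(6-5\gamma)$ and $18\lambda(1-\gamma)$, which cannot both vanish.

No nonconstant arc of an orbit of $\mathbf F$ lies in $uJD=0$:

- On $u=0$ we have $G=\lambda\neq0$.
- On $D=0$ we have $\mathbf FW=0$, whereas $W=(1+2\lambda v+\frac52v^2)/(6\alpha u)$ is constant on no arc.
- On $J=0$ we have $\mathbf FJ=\mp\beta Dr$, and $r=J=0$ holds at only finitely many points.

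Suppose that $q\in\Omega\setminus Z$. Moving $q$ along its orbit, which preserves the sign of $r$, we may assume $uJD\ne0$ at $q$.

**Step 1: $r(q)=0$.** Assume $r(q)>0$. Take a flow box about $q$ on which $uJDr\ne0$, with a transversal through $q$. The solution crosses the transversal at successive points $q_i\to q$. By the Jordan curve theorem, this sequence is either constant or strictly monotone.

Let $\Gamma_i$ be the closed curve formed by the orbit from $q_i$ to $q_{i+1}$ and the transversal segment joining these points. Let $E_i$ be its interior. For large $i$, the functions $u,J,D,r$ do not vanish on $\Gamma_i$.

They do not vanish in $E_i$ either. For $u$, $J$ and $D$, this holds because they are affine in $k$ at fixed $u$. For $r$, note that $\{r\le0\}$ meets each line $u=\text{const}$ in an interval, which is nonempty exactly when $\Delta\ge0$. As a cubic in $u^2$, $\Delta$ has positive leading and constant terms, so it has at most two positive roots. Every point of $\{r\le0\}$ is therefore connected, within that set, to the axis $u=0$ or to infinity. Such a point cannot lie in $E_i$.

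By (17) and the divergence theorem, the flux of $(W',J')/(rJ)$ through the segment $q_iq_{i+1}$ has absolute value
$$\beta\iint_{E_i}\frac{|D|}{J^2}\,du\,dk .$$
The curve $\Gamma_i$ cuts the flow box into two pieces, one of which lies in $E_i$. Both have area bounded below, because $q_i\to q$. So the integral is bounded away from zero. But the flux tends to zero with the length of the segment, which is a contradiction.

**Step 2.** We now know that $\Omega\subset Z\cup\{r=0\}$. At $q$ we have $W'=-uJ/2\ne0$. Choose a level $W_0$ near $W(q)$ that avoids the finite sets $Z$ and $\{r=uJ=0\}$.

The solution crosses this level infinitely often with $W'$ of the sign of $-uJ$. Between these crossings it must return. It therefore also meets the level infinitely often with $W'$ zero or of the opposite sign. By compactness, these points accumulate at some $\tilde q\in\Omega$.

By the choice of $W_0$, we have $r(\tilde q)=0$ and $W'=-uJ/2\ne0$ at $\tilde q$. Since $uJ$ eventually has one sign along the solution, this is a contradiction. Hence $\Omega\subset Z$, and Lemma 1 follows. ∎

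## Appendix B: Orbits that escape to infinity

Let $1\le\gamma<2$ and $|W|\to\infty$. All statements refer to late times, when $u$ has a fixed sign. By (9) and (10),
$$W'=\tfrac12-\tfrac32k^2-\tfrac c4u^2-\tfrac{\gamma-1}2r .\tag{B1}$$
With (A1), this gives $(1/W)'\ge\frac32k^2/W^2-o(1)$. Where $|u|\le1$ we have $k/W\to1$. Thus $|u|+(1/W)'\ge\frac12$ at all late times, and integration gives $\tau\le2|\phi|+C$. Since $dt\propto e^{\lambda\phi/2}d\tau$, we conclude:

**(B2)** *If $u<0$, or if $\phi$ is bounded, then $t_+<\infty$.*

### 1. Vacuum with $u>0$

Here $u\to\infty$, and the two roots of (7) are $k\sim-uv$ and $k=O(1/u)$.

On the first root, $W'\sim-\frac32u^2v^2$. Hence $W\to-\infty$ and $d\phi/d|W|=O(|W|^{-5/3})$, so $\phi$ is bounded. This case is completed in part 3.

On the second root, $D\sim\frac32v^2$, $W\sim uv/6$ and $W'=\frac12-\frac c4u^2+o(1)$. The orbit escapes exactly when $W'$ has the sign of $\alpha$. This means $\alpha>0,\ c\le0$ or $\alpha<0,\ c>0$.

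By (18), $d\ln u/d\phi\to0$, so $\phi\to\infty$ and $d(1/\dot\phi)/dt\to\lambda/2$. Then $\dot\phi$ is bounded, which forces $t_+=\infty$. Since $H/\dot\phi\to\lambda/6$, we get $tH\to1/3$.

### 2. The remaining orbits with $W\to+\infty$

Put $U=(6W/|\alpha|)^{1/3}$. Then $|u|\le CU$ and $W'/U=(|\alpha|U^2/4)'$. Fix a large $L$.

Where $|k|\ge LU$, we have $W'\le-k^2$, and the inequalities (B3) and (B4) below hold at once. Where $|k|\le LU$, we have $u/U=\operatorname{sgn}\alpha+o(1)$. If $\alpha u<0$, only the first possibility occurs, and $W$ decreases, which is absurd. So $\alpha u>0$.

*Let $\alpha<0$ and $u<0$.* Where $|k|\le LU$, (B1) gives
$$U^{-2}\left(W'+\tfrac\lambda2Uh\right)\le-\tfrac32(h/U)^2-\tfrac14+o(1).$$
At all late times, therefore,
$$W'+\tfrac\lambda2Uh\le0 .\tag{B3}$$
So $|\alpha|U^2/4+\frac\lambda2\ln a$ is nonincreasing, and $a\to0$. By (B2) this is a crunch.

*Let $\alpha>0$, $u>0$ and $r>0$.* We claim that, for some $M>0$,
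$$W'-MU(\ln r)'\le0 .\tag{B4}$$
Where $\mu=k/U$ is bounded, the left side divided by $U^2$ equals
$$-\tfrac32\mu^2-\tfrac c4-M\beta+3\gamma M\mu-\tfrac{\gamma-1}2\,\frac r{U^2}+o(1).$$

- For $\gamma=1$, take $M=\lambda/6$. The expression becomes $-\frac32(\mu-M)^2-\frac14+o(1)$.
- For $\gamma>1$, take $M$ with $c/4+M\beta>0$. By (7), $|\mu|=o(1)(1+r/U^2)$, so the term $3\gamma M\mu$ is absorbed by the negative terms.

This proves (B4). Hence $\alpha U^2/4\le M\ln r+C$, which contradicts $r\le CU^6$. This case cannot occur.

### 3. Orbits with $W\to-\infty$

Now $\Theta<0$, and (10) and (A1) give $k\le o(1)$. They also give $|W'|\le C(|u|+|k|)|W|$. Hence
$$\int(|u|+|k|)\,d\tau=\infty .$$

If $u<0$, then $h\le-(|u|+|k|)/C$, so $a\to0$. If $u>0$ and $\phi$ is bounded, then $\tau$ is bounded and $\int k\,d\tau=-\infty$, so again $a\to0$. By (B2), both cases are crunches.

There remains the case $u>0$, $\phi\to\infty$, $r>0$. If $\alpha>0$, then $k\le W$, and (A1) gives $m\to-\infty$.

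If $\alpha<0$, put $N=-n>0$ and fix any $L$. At late times with $N\le L$, (7) shows that $u$ is large and $m$ is bounded. At those times (18) gives
$$\frac{d\ln N}{d\phi}=\beta+(12-9\gamma)N+o(1).$$
For $\gamma\le4/3$, it follows that $N\to\infty$. For $\gamma>4/3$, either $N\to\infty$ or $N\to\beta/(9\gamma-12)$. The latter is the runaway of Theorem 1, since $H/\dot\phi=m+\lambda/6$. If $N\to\infty$, then $m\to-\infty$, because $n=m+o(1)$ whenever $m$ is bounded.

Finally, suppose that $m\to-\infty$. Then $h\le-|k|/2$, so $a\to0$. Moreover $(\ln r)'\ge3|k|$, $r\le Ck^4$ and $\phi=o(\ln r)$. Therefore
$$dt\le Cr^{1/8}\,r^{-1/4}\,d\ln r,$$
and $t_+<\infty$. This is a crunch. ∎

## Appendix C: The regular region

**Positivity for $c\ge0$.** By (10), $k(\Theta-3k)\ge1$. On $\mathcal R$ this forces $k>0$ and $\Theta>3k$. If $u>0$, then $D>0$ by (8). If $u=0$, then $D=1$.

**Positivity for $c<0$.** Put $\omega=|\alpha|u^2/\lambda$. The hypothesis gives $\lambda^2u^2\le9\omega$. Hence
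$$\Delta=12+6u^2+\lambda^2u^2(9\omega^2-6\omega)\ge6,$$
because the last bracket is at least $-1$ and is negative only for $\omega<2/3$. So $\Theta>0$ on $\mathcal R$. From (7),
$$k(\Theta-3k)=3k^2+k\lambda u(1-3\omega)\ge1-\lambda^2u^2/12 .$$

- If $\omega\le1/3$, the right side is at least $3/4$, so $k>0$. Also $\lambda u(1-3\omega)\le3\sqrt\omega\,(1-3\omega)\le2/3$. Thus $3k^2+\frac23k\ge\frac34$, which gives $k>1/3$.
- If $\omega\ge1/3$, then $6k>\lambda u(3\omega-1)\ge0$ and $3k^2+\lambda^2u^2/12\ge1$. For $\omega\le2/3$ we have $\lambda^2u^2\le6$, and for $\omega\ge2/3$ we have $\lambda u<6k$. Either way $k^2\ge1/6$.

For $u>0$ it follows that
$$D=1+\lambda^2\omega\left(\frac{6k}{\lambda u}+\frac32\omega-1\right)\ge1+\lambda^2\omega\left(\frac2{3\sqrt\omega}+\frac32\omega-1\right)>1 .$$
The last step uses $\frac2{3\sqrt\omega}+\frac32\omega\ge3\cdot6^{-1/3}>1$.

**Boundedness.** The region is forward invariant, since $u'>0$ at $u=0$ and $\Theta$ does not vanish on it. On $\mathcal R$ we have $W>0$, $k\ge W-C$ and $uJ\ge cu^2-\lambda ku$. For large $W$, (A1) gives $u=o(k)$. Then, for $\gamma\ge2/3$,
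$$-2W'\ge\tfrac13uJ+\tfrac23\left(3k^2+\tfrac c2u^2-1\right)\ge2k^2-o(k^2)>0 .$$
So $W$ is bounded, and the orbit stays in a compact set on which $D>0$. It therefore exists for all $\tau$. Since $\phi$ increases, $t\to\infty$ as well. ∎

## Appendix D: The vacuum solutions

### 1. Proof of Theorem 2

By (19), $d\phi=-(6m)^{-1}d\ln(j^2/X)$ is a meromorphic differential on the torus. The function $X$ has simple zeros at $\pm z_0$. We examine all possible poles.

- At $z=0$, both $m$ and $j$ have simple poles, and $j^2/X$ is finite and nonzero. So $d\phi/dz=0$.
- At $-z_0$, $m$ has a simple pole and $j$ a double pole. So $d\phi$ is regular.
- At $z_0$, we have $X\sim\sqrt3\,\alpha(z-z_0)$, and (7) gives $m\sim cX/(6\alpha)$. Hence $j\to c/2$ and $d\phi/dz\sim[\sqrt3\,c\,(z-z_0)^2]^{-1}$.
- The function $j$ thus has three poles, counted with multiplicity, and so three zeros. At each zero $m_i\ne0$, and it contributes the residue $-1/(3m_i)$.
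- At all other points $d\phi=-2\,dW/J$ is regular.

The residues of an elliptic function sum to zero. Therefore
$$\frac{d\phi}{dz}=\kappa+\frac{\wp(z-z_0)}{\sqrt3\,c}-\sum_{i=1}^3\frac{\zeta(z-z_i)-\zeta(z-z_0)}{3m_i}$$
for some constant $\kappa$. Evaluating at $z=0$, with $\wp(z_0)=1/6$, fixes $\kappa$. Integration gives (20). The formulas for $a$ and $dt$ follow from (14) and (6). ∎

### 2. Proof of Theorem 3

**Zeros of $D$.** Substituting (A2) into (7) gives $\alpha(1+r)=\Phi(v)$ on $D=0$, where
$$\Phi=\frac{(1+2\lambda v+3v^2)^2-3v^2+\frac94v^4}{12v},\qquad\Phi_{,v}=\frac{\left(1+2\lambda v+\frac92v^2\right)\left(\frac{15}2v^2+2\lambda v-1\right)}{12v^2}.$$
Let $\alpha<0$. Then $D$ has a zero on the curve $r=0$ exactly when $\Phi(v)=\alpha$ for some $v<0$. At both ends of this half-line, $\Phi\to-\infty$.

If $\lambda^2\ge15/16$, then $\Phi(-1/(2\lambda))\ge0$, so a zero always exists. If $\lambda^2<15/16$, the only negative critical point is $v_-$. It satisfies $v_-^2<4/15$, and $\Phi(v_-)=\alpha_-<0$. So, for $\alpha<0$, $D$ has no zero on $r=0$ exactly in the stated parameter range.

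**Necessity.** By Theorem 1 and its time reverse, an eternal solution has $u>0$ at late times and $u<0$ at early times. After reversing time if necessary, it passes through $(u,k)=(0,1/\sqrt3)$. There $J<0$, $D>0$ and $\Theta>0$. At earlier times $W'=-uJ/2<0$, so $W>1/\sqrt3$.

Its past limit cannot be an equilibrium. Indeed, $J\to0$ to the past would require $k<0$ at the limit, and hence $\Theta=2/k<0$. For $\alpha>0$ this is impossible, because $\Delta>0$ prevents $\Theta$ from changing sign. For $\alpha<0$ it gives $6W=\Theta-2uv<0$, a contradiction.

The past is therefore a reversed runaway, with $u\to-\infty$ and $W\sim uv/6>0$. Hence $\alpha<0$, and Theorem 1 then gives $c>0$. By (10), $\Theta$ never vanishes. So the solution covers the whole arc $\{r=0,\ \Theta>0,\ u\le0\}$, and $D>0$ on it. By Lemma 2 and time reversal, $D>0$ on all of $r=0$. The parameters thus lie in the stated range.

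**Sufficiency.** In that range, take the solution through $(0,1/\sqrt3)$. By Lemma 2 and Theorem 1, it converges to $P_*$ in the future.

To the past it cannot meet $D=0$, and the argument above excludes an equilibrium. It therefore escapes with $u\to-\infty$ and $\Theta>0$, which is the root $k=O(1/u)$. By part 1 of Appendix B, this is a reversed runaway, so $t\to-\infty$ and $tH\to1/3$.

Finally, $a\to\infty$ in both time directions. So $a$ is bounded away from zero, and the spacetime is causally geodesically complete. ∎

## Appendix E: Proof of the no-hair theorem

If $\lambda^2>6$, then (23) gives $|\alpha|\ge(\lambda^4-4)/(8\lambda)>\lambda^3/9$. So Lemma 2 applies for all $\lambda$. The orbit stays in a compact subset of $\mathcal R$, on which $k\ge\delta>0$ for some $\delta$. By (22), the shear, curvature and matter density are bounded on finite time intervals, so the spacetime exists for all later times.

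Since $(\ln a^3\sqrt V)'=3k$, equation (14) gives $J\le Ce^{-3\delta\tau}$. Every accumulation point of the orbit therefore has $J\le0$.

We use the fluctuation lemma [22]. For a bounded $C^1$ function $F$ on a half-line, there are times $\tau_i\to\infty$ at which $F\to\limsup F$ and $F'\to0$.

Suppose that $\bar r=\limsup r>0$. We have $r'/r=\lambda u-3\gamma h\le\lambda u-2h$. The lemma then provides an accumulation point with
$$r=\bar r,\qquad J\le0,\qquad u>0,\qquad0<m\le\lambda/3 .$$

**An estimate at this point.** Put $w=-v$ and $w_1=(\lambda^2-2)/(2\lambda)$. If $c\ge0$, then $J\le0$ gives
$$0<3w\le\lambda-c/m\le3w_1 .$$
Thus $\lambda^2>2$ whatever the sign of $c$. Define
$$\theta=\frac w{w_1},\qquad\eta=\frac{2(\lambda^2-2)}{\lambda^2+2}<2 .$$
Condition (23) reads $|\alpha|\ge w_1(\lambda^2+2)/4$, which is equivalent to
$$\tfrac14(\lambda^2+2)u^2\le\theta .\tag{E1}$$
At fixed $u$ we have $\partial r/\partial k=\Theta$, which is positive and increases with $k$. Raising $m$ to $\lambda/3$ in (7) therefore gives
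$$\bar r+1\le\tfrac14(\lambda^2+2)u^2\left[1+\eta(1-\theta)\right]\le\theta\left[1+\eta(1-\theta)\right].$$
That is,
$$\bar r\le(1-\theta)(\eta\theta-1).\tag{E2}$$

**The case $\lambda^2\le6$.** Here $\theta\le1$ and $\eta\le1$. Then (E2) gives $\bar r\le0$, a contradiction.

**The case $\lambda^2>6$.** Here $1<\eta<2$, and (E2) forces $\theta<1$ and $\bar r\le1-\theta$. By (E1), $\lambda u<2$. By (10) and (E1),
$$-uJ=\bar r+1-3k^2-\tfrac c2u^2\ge\bar r+1-\theta\ge2\bar r .$$
Hence $\bar J:=\limsup(-J)>\lambda\bar r$.

Now apply the fluctuation lemma to $-J$, which satisfies $(-J)'=-3k(-J)+\beta r$. Lemma 2 gives $3k>1$, and $\beta\le2\lambda/3$. It follows that $\bar J\le\frac23\lambda\bar r$, again a contradiction.

**Conclusion.** We have shown that $r\to0$. The equation $J'=-3kJ-\beta r$, with $k\ge\delta$, then gives $J\to0$. The only point of $\mathcal R$ with $r=J=0$ is $P_*$, so the orbit converges to it.

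Consequently $\rho/H^2=r/h^2\to0$. Each of the three nonnegative terms of $\rho$ in (22) then has the same limit. Finally, $tH\to p_*$ as in Theorem 1, and $p_*\ge1$ by (16) and (23). ∎

## References

[1] A. Nicolis, R. Rattazzi and E. Trincherini, Phys. Rev. D **79**, 064036 (2009).

[2] C. Deffayet, O. Pujolàs, I. Sawicki and A. Vikman, JCAP **10** (2010) 026.

[3] T. Kobayashi, M. Yamaguchi and J. Yokoyama, Phys. Rev. Lett. **105**, 231302 (2010).

[4] G. Leon and E. N. Saridakis, arXiv:1211.3088.

[5] R. De Arcia, T. Gonzalez, G. Leon, U. Nucamendi and I. Quiros, arXiv:1511.09125.

[6] N. Dimakis, A. Giacomini, S. Jamal, G. Leon and A. Paliathanasis, arXiv:1702.01603.

[7] A. Giacomini, S. Jamal, G. Leon, A. Paliathanasis and J. Saavedra, arXiv:1703.05860.

[8] A. R. Gomes and L. Amendola, arXiv:1306.3593.

[9] I. S. Albuquerque, N. Frusciante, N. J. Nunes and S. Tsujikawa, arXiv:1807.09800.

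[10] N. Frusciante, R. Kase, N. J. Nunes and S. Tsujikawa, arXiv:1810.07957.

[11] D. A. Easson, I. Sawicki and A. Vikman, arXiv:1109.1047.

[12] T. Borislavov Vasilev, M. Bouhmadi-López and P. Martín-Moruno, arXiv:2210.07276.

[13] Y. A. Ageeva and A. K. Sharofeev, arXiv:2610.36036.

[14] E. J. Copeland, A. R. Liddle and D. Wands, Phys. Rev. D **57**, 4686 (1998).

[15] A. Alho, W. C. Lim and C. Uggla, arXiv:2201.07596.

[16] J. G. Russo, Phys. Lett. B **600**, 185 (2004).

[17] R. M. Wald, Phys. Rev. D **28**, 2118 (1983).

[18] Y. Kitada and K. Maeda, Phys. Rev. D **45**, 1416 (1992); Class. Quantum Grav. **10**, 703 (1993).

[19] J. J. Halliwell, Phys. Lett. B **185**, 341 (1987).

[20] A. De Felice and S. Tsujikawa, JCAP **02** (2012) 007.

[21] M. Libanov, S. Mironov and V. Rubakov, arXiv:1605.05992.

[22] W. M. Hirsch, H. Hanisch and J.-P. Gabriel, Commun. Pure Appl. Math. **38**, 733 (1985).
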